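\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,enumerate,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\FD{\mathfrak D}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\CO{{\mathcal O}}
\newcommand\CE{{\mathcal E}}
\newcommand\CD{{\mathcal D}}
\newcommand\bh{{\mathbf h}}
\newcommand\Der{\operatorname{Der}}
\newcommand\GL{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Springer theory for free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

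\begin{abstract}
We extend the theory of regular eigenspaces from reflection arrangements to all free arrangements. The exponents, together with the action of a symmetry on a basis, detect its regular eigenspaces, and the section by such an eigenspace is free with a prescribed part of the exponents. When the remaining eigenvalues are simple, we prove a converse, which gives a freeness criterion. We also show that a free arrangement invariant under a reflection group stays free when all mirrors are added. The results allow integer multiplicities, and they yield universal vector fields of both signs on every flat of a well-generated reflection arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Reflection arrangements are free by a theorem of Terao~\cite{Ter}, and their logarithmic vector fields have a rich structure. For well-generated groups, Abe, R\"ohrle, Stump and Yoshinaga~\cite{ARSY} describe it through a Hodge filtration and a sequence of universal vector fields. Another part of it is Springer's theory of regular elements~\cite{Spr}. Denef--Loeser~\cite{DL} and Lehrer--Springer~\cite{LS} show that a regular eigenspace cuts out a reflection arrangement whose coexponents are among the original ones, and Lehrer--Michel~\cite{LM} recognize regularity by counting degrees and codegrees. These arguments rest on polynomial invariants. General free arrangements have no such invariants, and they behave badly under sections: even the restriction to one of their own hyperplanes need not be free~\cite{ER}.

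We show that the theory of regular eigenspaces nevertheless needs only freeness. Let $\CA$ be a central arrangement in $V=\CC^\ell$, and let $g\in\GL(V)$ have finite order and preserve $\CA$. If $\CA$ is free, its logarithmic vector fields have a homogeneous basis $\theta_1,\dots,\theta_\ell$ with $g\theta_i=\epsilon_i\theta_i$. Write $d_i$ for the degree of $\theta_i$ and $V(g,\zeta)$ for the $\zeta$-eigenspace of $g$. A subspace $F$ is \emph{regular} if it lies in no hyperplane of $\CA$, and the \emph{section} of $\CA$ by $F$ is $\CA^F=\{H\cap F\mid H\in\CA,\ F\not\subseteq H\}$.

\begin{theorem}\label{thm:main}
Let $\CA$ be free and let $\zeta$ be a root of unity. Set $F=V(g,\zeta)$ and $I=\{i\mid \epsilon_i\zeta^{d_i-1}=1\}$.
\begin{enumerate}[(1)]
\item We have $\dim F\le |I|$, with equality if and only if $F$ is regular.
\item If $F$ is regular, the eigenvalues of $g$ on $V$ are $\epsilon_1\zeta^{d_1},\dots,\epsilon_\ell\zeta^{d_\ell}$.
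\item If $F$ is regular, then $\CA^F$ is free with basis $\{\theta_i|_F\mid i\in I\}$. In particular, its characteristic polynomial divides that of $\CA$.
\end{enumerate}
\end{theorem}

We prove this for arbitrary finite symmetry groups and integer multiplicities (Theorem~\ref{thm:descent}). We also obtain a converse (Theorem~\ref{thm:ascent}), a version for free divisors (Proposition~\ref{prop:divisor}), and a relative form of Terao's theorem: \emph{if $\CA$ is free and invariant under a finite reflection group $W$, then $\CA\cup\CA(W)$ is free} (Theorem~\ref{thm:mirrors}). Terao's theorem is the case $\CA=\emptyset$.

\medskip

Section~\ref{sec:prelim} sets up the local structure of logarithmic vector fields and collects the results that we quote. Section~\ref{sec:sections} treats sections of arbitrary multi-arrangements. Reflection groups are the subject of Section~\ref{sec:refl}.

\medskip

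We close the introduction by comparing these results with earlier ones.
\begin{enumerate}
\item For $\CA=\CA(W)$ and $g\in W$, all $\epsilon_i$ equal $1$ and the $d_i$ are the coexponents. Theorem~\ref{thm:main} then recovers the statements on coexponents recalled above. The idea of evaluating at a fixed vector is Springer's. We apply it to the logarithmic tangent bundle at points \emph{on} the hyperplanes. At a general point of a hyperplane of the section, a dimension count leaves room for exactly one invariant transversal generator, and this must be the local Euler field.
\item The criteria of Ziegler~\cite{Zie} and Yoshinaga~\cite{Yos} compare an arrangement with a multi-arrangement on one of its hyperplanes. Our converse follows Yoshinaga in using splitting theorems for reflexive sheaves. Here the subspace may have any codimension, and a simple arrangement is compared with a simple arrangement.
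\item Modules of invariant vector fields give free multiplicities on $\CA(W)$ in~\cite{HMRS,AEFY}. Theorem~\ref{thm:mirrors} uses the same principle, but allows hyperplanes that are not mirrors.
\item We do not settle Terao's conjecture that freeness of complex arrangements is combinatorial; over $\mathbb F_{121}$ its analogue is false~\cite{Tsu}. Our criteria involve the action of a symmetry as well as the intersection lattice.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-arrangements and their symmetries}

Equip $V$ with a positive definite Hermitian form and let $S=\CC[V]$. We regard a rational vector field as a rational map $\theta\colon V\dashrightarrow V$. It has degree $d$ if $\theta(cx)=c^d\theta(x)$. The Euler field is $E(x)=x$. The group $\GL(V)$ acts by $(g\theta)(x)=g\theta(g^{-1}x)$, so a scalar $c$ acts in degree $d$ by $c^{1-d}$. For a hyperplane $H=\ker\alpha_H$, let $S_H$ be the localization of $S$ at the prime ideal $(\alpha_H)$.

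\begin{definition}[cf.~{\cite[Sec.~2]{ARSY}}]
For a central arrangement $\CA$ and a function $\nu\colon\CA\to\ZZ$, let $\FD(\CA,\nu)$ consist of the rational vector fields $\theta$ that are regular off the hyperplanes of $\CA$ and satisfy
\[
 \theta\in (S_H\otimes H)\oplus(\alpha_H^{\nu(H)}S_H\otimes H^\perp)\qquad\text{for all }H\in\CA.
\]
\end{definition}

This is a finitely generated graded reflexive $S$-module of rank $\ell$. We abbreviate it to $\FD$. If it is free, then $(\CA,\nu)$ is \emph{free}, and the degrees of a homogeneous basis form the multiset $\exp(\CA,\nu)$. Their sum is $\sum_H\nu(H)$ by Saito's criterion~\cite[Thm.~3.1]{ARSY}. When no multiplicity is mentioned, we mean $\nu=1$. We use repeatedly that two reflexive modules of rational vector fields are equal if they agree in codimension one.

A \emph{symmetry group} of $(\CA,\nu)$ is a finite unitary group $G$ that permutes $\CA$ and preserves $\nu$. For $\nu\ge0$ the module $\FD$ does not depend on the Hermitian form, so unitarity is then no restriction. Choose a graded $G$-stable complement $U$ of $S_{>0}\FD$ in $\FD$. We call it the \emph{space of generators}. If $\FD$ is free, then $\FD=S\otimes U$.

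For $x\in V$, let $\CO_x$ be the local ring at $x$, and put
\[
 \CA_x=\{H\in\CA\mid x\in H\},\qquad X_x=\bigcap_{H\in\CA_x}H.
\]
The hyperplanes of $\CA_x$ induce an essential multi-arrangement on $X_x^\perp$. Let $\FD_x^\perp$ be its module of vector fields. We view its elements as fields on $V$ with values in $X_x^\perp$ that are invariant under translation by $X_x$. If $G$ fixes $x$, let $U_x\subseteq\FD_x^\perp$ be a $G$-stable space of generators.

\begin{lemma}\label{lem:local}
If $G$ fixes $x$, then
\[
 \CO_x\otimes_S\FD=(\CO_x\otimes X_x)\oplus\big(\CO_x\otimes_{\CC[X_x^\perp]}\FD_x^\perp\big),
\]
and the fiber of $\FD$ at $x$ is the $G$-module $X_x\oplus U_x$. If $\FD$ is free, then so is $\FD_x^\perp$, and
\begin{equation}\label{eq:fiber}
 U\cong X_x\oplus U_x\qquad\text{as ungraded $G$-modules.}
\end{equation}
\end{lemma}

\begin{proof}
A high power of $\prod_{x\notin H}\alpha_H$ multiplies each of $\FD$ and $\FD(\CA_x,\nu)$ into the other, so they have the same localization at $x$. For $H\in\CA_x$ we have $X_x\subseteq H$ and $H^\perp\subseteq X_x^\perp$. Split a vector field into its components in $X_x$ and $X_x^\perp$, and expand in monomials in coordinates on $X_x$. This gives the decomposition. Since $x$ projects to the origin of $X_x^\perp$, the fiber of the second summand is $U_x$.

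If $\FD=S\otimes U$, its fiber at the fixed point $x$ is also $U$. This proves~\eqref{eq:fiber}. It also shows that $\FD_x^\perp$ has as many generators as its rank, so it is free.
\end{proof}

\subsection{Reflection groups and universal vector fields}\label{sec:prelimW}

For a finite unitary reflection group $W$, let $\CA(W)$ be its set of mirrors. Write $\omega(H)=e_H$ for the order of the pointwise stabilizer $W_H$ of a mirror $H$. The ring $S^W$ is polynomial and $S$ is free over it, and the stabilizer of any vector is generated by reflections; see~\cite[Ch.~6]{OT}. The Coxeter number of an irreducible $W$ is $h=\frac1\ell\sum_He_H$.

Let $\nabla_\theta\xi$ denote the derivative of the map $\xi$ along $\theta$. A homogeneous field $\xi$ of nonzero degree is \emph{$\nu$-universal} if $\theta\mapsto\nabla_\theta\xi$ is an isomorphism $S\otimes V\to\FD(\CA,\nu)$. Taking $\theta=E$ shows that then $\xi\in\FD(\CA,\nu)$. We need the following consequence of the Hodge filtration.

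\begin{theorem}[{\cite[Sec.~4.2]{ARSY}}]\label{thm:ARSY}
Let $W$ be irreducible and well-generated, with primitive derivation $D$. For every $k\in\ZZ$, the $W$-invariant field $\xi_k=\nabla_D^{-k}E$ has degree $kh+1$ and is $k\omega$-universal.
\end{theorem}

\subsection{Splitting of reflexive sheaves}

A sheaf on a projective space \emph{splits} if it is a direct sum of line bundles. Abe and Yoshinaga~\cite{AY} proved that a reflexive sheaf on $\PP^n$, $n\ge3$, splits if its restriction to some hyperplane does. We use two standard variants.

\begin{lemma}\label{lem:split}
Let $\CE$ be a reflexive sheaf on $\PP^n$, where $n\ge2$.
\begin{enumerate}[(1)]
\item If $\CE$ is locally free along a plane $\Pi$ and $\CE|_\Pi$ splits, then $\CE$ splits.
\item If $\CE$ is locally free along a line $\Lambda$ and $\CE|_\Lambda\cong\bigoplus\CO(-a_i)$, then $\CE$ splits if and only if $c_2(\CE)=\sum_{i<j}a_ia_j$.
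\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a split bundle $\CE_0$ on $\PP^n$ with $\CE_0|_\Pi\cong\CE|_\Pi$. As $H^1(\Pi,\CE_0^*\otimes\CE|_\Pi)=0$, cohomology and base change extends this isomorphism to nearby planes. Thus $\CE$ splits on a general plane. Its restrictions to the members of a general flag $\PP^2\subset\dots\subset\PP^n$ are reflexive~\cite[Cor.~1.1.14]{HL}. Apply~\cite{AY} along the flag.

(2) Necessity is clear. The locus where $\CE$ is not locally free has codimension at least three and misses $\Lambda$, so it misses a general plane $\Pi\supset\Lambda$. Let $N=\bigoplus_kH^0(\CE|_\Pi(k))$ and let $s$ be an equation of $\Lambda$ in $\Pi$. Then $N/sN$ has finite colength $\lambda$ in the free module $\bigoplus_kH^0(\CE|_\Lambda(k))$. Summing Hilbert functions gives
\[
 \dim N_k=\sum_ih^0(\CO_\Pi(k-a_i))-\lambda\qquad(k\gg0).
\]
By Riemann--Roch, $\lambda=c_2(\CE)-\sum_{i<j}a_ia_j$. If $\lambda=0$, then $N/sN$ is free, hence so is $N$, and (1) applies.
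\end{proof}

\section{Sections of multi-arrangements by fixed spaces}\label{sec:sections}

In this section $G$ is a symmetry group of $(\CA,\nu)$ and $F=V^G$. A point of $F$ is \emph{general} if it lies on no hyperplane of $\CA^F$. A point of $Y\in\CA^F$ is \emph{general in $Y$} if it lies on no other one. Let $F^\circ\subseteq F$ be the set of points of these two kinds. It is open and connected, and its complement has codimension at least two.

\subsection{From an arrangement to its section}

\begin{definition}
We call $F$ \emph{$\nu$-regular} if $U_x^G=0$ for general $x\in F$.
\end{definition}

A regular $F$ is $\nu$-regular, because then $U_x=0$. For $\nu=1$ the converse holds, by the following observation:
\begin{equation}\label{eq:euler}
 \text{if $\nu=1$, $x\in F$ and $\CA_x\ne\emptyset$, then $U_x^G$ is nonzero in degree $1$.}
\end{equation}
Indeed, an essential arrangement has no constant logarithmic field, so the Euler field of $X_x^\perp$ is an invariant minimal generator.

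Let $\pi\colon V\to F$ be the orthogonal projection, which is the average over $G$. At a general $x\in F$ we have $F\subseteq X_x$, so $\pi$ kills $X_x^\perp$. By Lemma~\ref{lem:local}, $\pi\circ\theta$ is regular at $x$ for every $\theta\in\FD$. We may therefore define a rational vector field on $F$ by
\[
 \rho(\theta)=(\pi\circ\theta)|_F.
\]
It satisfies $\rho(f\theta)=f|_F\,\rho(\theta)$ and $\rho(g\theta)=\rho(\theta)$. If $F$ is regular and $\theta$ is invariant, then $\rho(\theta)=\theta|_F$.

\begin{theorem}\label{thm:descent}
Suppose that $(\CA,\nu)$ is free, with space of generators $U$.
\begin{enumerate}[(1)]
\item We have $\dim F\le\dim U^G$, with equality if and only if $F$ is $\nu$-regular.
\item If $F$ is regular, then $U\cong V$ as ungraded $G$-modules.
\item Let $F$ be $\nu$-regular. For $y$ general in $Y\in\CA^F$, the space $U_y^G$ is one-dimensional; call its degree $\nu^F(Y)$. Then $(\CA^F,\nu^F)$ is free, and $\rho$ maps a basis of $U^G$ to a basis of $\FD(\CA^F,\nu^F)$. If $\nu=1$, then $\nu^F=1$.
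\end{enumerate}
\end{theorem}

We isolate the local step, which is needed again for the converse. Set
\[
 M=\CC[F]\otimes_S\FD.
\]
As $G$ fixes $F$ pointwise, it acts $\CC[F]$-linearly on $M$. So $M^G$ is a direct summand of $M$, and $\rho$ factors through the projection onto it. By Lemma~\ref{lem:local}, the fiber of $M^G$ at $y\in F$ is
\begin{equation}\label{eq:invfiber}
 (X_y\cap F)\oplus U_y^G.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\Omega\subseteq F$ be an open set containing $F^\circ$, and suppose that $\FD$ is free at all points of $\Omega$ and that $F$ is $\nu$-regular. Then $\dim U_y^G=1$ for $y$ general in $Y\in\CA^F$, so that $\nu^F$ is defined. Over $\Omega$, the map $\rho$ identifies $M^G$ with $\FD(\CA^F,\nu^F)$.
\end{proposition}

\begin{proof}
The module $M^G$ is locally free on the connected set $\Omega$. Its rank is $\dim F$, by~\eqref{eq:invfiber} at a general point $x$. Near $x$ the image of $\rho$ is generated by the constant fields $\pi(X_x)=F$. So $\rho$ is an isomorphism onto the regular vector fields there, and hence is injective on $M^G$ over $\Omega$.

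Now let $y$ be general in $Y$. Then $X_y\cap F=Y$, and~\eqref{eq:invfiber} forces $\dim U_y^G=1$. Let $\eta$ span this space and let $e=\nu^F(Y)$ be its degree. Taking invariants in $V=X_y\oplus X_y^\perp$ gives an orthogonal decomposition
\[
 F=Y\oplus L,\qquad L=\pi(X_y^\perp),\quad \dim L=1.
\]
Let $s$ be a linear equation of $Y$ in $F$ and let $v$ span $L$. Near $y$, the module $\FD$ is generated by $X_y$ and $U_y$, and $\rho$ kills the nontrivial isotypic components of both. So the image of $\rho$ is generated by the constant fields in $Y$ and by $\rho(\eta)$.

The field $\rho(\eta)$ has values in $L$, is invariant under translation by $Y$, and is homogeneous of degree $e$. Hence $\rho(\eta)=cs^ev$ for a constant $c$, and $c\ne0$ because the image has rank $\dim F$. But $Y$ and $s^ev$ generate $\FD(\CA^F,\nu^F)$ near $y$. The two modules therefore agree on $F^\circ$. Both are reflexive on $\Omega$, so they agree there.
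\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
For general $x\in F$, the isomorphism~\eqref{eq:fiber} gives $\dim U^G=\dim F+\dim U_x^G$, which is (1). If $F$ is regular, then $X_x=V$, which gives (2). Since $M^G=\CC[F]\otimes U^G$, part (3) is Proposition~\ref{prop:local} with $\Omega=F$, together with~\eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:descent} to the group generated by $\zeta^{-1}g$. This element has fixed space $V(g,\zeta)$ and multiplies $\theta_i$ by $\epsilon_i\zeta^{d_i-1}$. The last assertion follows from Terao's factorization $\chi(\CA,t)=\prod(t-d_i)$ for free arrangements~\cite[Thm.~4.137]{OT}.
\end{proof}

\begin{example}\label{ex:ER}
The $21$ hyperplanes $x_i=0$ and $x_1\pm x_2\pm x_3\pm x_4\pm x_5=0$ in $\CC^5$ form a free arrangement with exponents $\{1,5,5,5,5\}$ that has a non-free restriction~\cite{ER}. The symmetric group $\mathfrak S_5$ fixes the regular vector $(1,\dots,1)$, so $U$ is the permutation representation. Its degree $5$ part is thus the standard representation. For every subgroup of $\mathfrak S_5$ with $r$ orbits on the coordinates, the section by its fixed space is free with exponents $1$ and $r-1$ copies of $5$.
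\end{example}

\subsection{From the section back to the arrangement}

In this subsection we make three assumptions.
\begin{enumerate}[(a)]
\item The space $F$ is regular and $\dim F\ge2$.
\item The $G$-module $F^\perp=\bigoplus_{\psi}V_\psi$ is a sum of lines with pairwise distinct characters $\psi$.
\item The localization $(\CA_x,\nu)$ is free for every nonzero $x\in F$.
\end{enumerate}
For a cyclic group, (b) says that the eigenvalues of a generator other than $1$ are simple. By Lemma~\ref{lem:local}, (c) is necessary for freeness, and it says that $\FD$ is free along $F\setminus\{0\}$.

The isotypic summands of $M$ are then locally free on $F\setminus\{0\}$, so all fibers $X_y\oplus U_y$ over this set are isomorphic to the general fiber $V$. Thus $U_y\cong X_y^\perp$. For $y$ general in $Y\in\CA^F$, the line $V_\psi$ lies in $X_y$ or in $X_y^\perp$. In the first case put $e_\psi(Y)=0$. In the second case $\psi$ occurs once in $U_y$, and we let $e_\psi(Y)$ be the degree in which it occurs. Set
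\[
 a_\psi=\sum_{Y\in\CA^F}e_\psi(Y).
\]
These numbers depend only on proper localizations along $F$.

\begin{theorem}\label{thm:ascent}
Assume \textup{(a), (b)} and \textup{(c)}.
\begin{enumerate}[(1)]
\item If $\dim F\ge3$, then $(\CA,\nu)$ is free if and only if $(\CA^F,\nu^F)$ is free.
\item Let $\dim F=2<\ell$, $\nu=1$ and $\CA\ne\emptyset$. List the numbers $1$, $|\CA^F|-1$ and the $a_\psi$ as $a_1,\dots,a_\ell$. Then $\CA$ is free if and only if
\[
 \sum_{i<j}a_ia_j=\sum_{X}(m_X-1),
\]
where $X$ runs over the flats of codimension two and $m_X$ is the number of hyperplanes containing $X$.
\end{enumerate}
Whenever $(\CA,\nu)$ is free, its exponents are those of $(\CA^F,\nu^F)$ together with the $a_\psi$.
\end{theorem}

\begin{proof}
Let $\CD$ and $\CD^F$ be the sheaves on $\PP(V)$ and $\PP(F)$ defined by $\FD$ and $\FD(\CA^F,\nu^F)$. These modules are reflexive, so each is free exactly when its sheaf splits. We claim that
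\begin{equation}\label{eq:decomp}
 \CD|_{\PP(F)}\cong\CD^F\oplus\bigoplus_\psi\CO(-a_\psi).
\end{equation}
The invariant summand is $\CD^F$, by Proposition~\ref{prop:local} with $\Omega=F\setminus\{0\}$. The summand $M_\psi$ has rank one. Over $\Omega$, restricting a field to $F$ and projecting to $V_\psi=\CC v_\psi$ embeds $M_\psi$ in the rational maps $F\dashrightarrow V_\psi$. Near a general point the image is generated by $v_\psi$. The same holds near a general point $y$ of $Y=\{s=0\}$ if $V_\psi\subseteq X_y$. Otherwise the image is generated by that of the $\psi$-component of $U_y$. This generator is nonzero, homogeneous and invariant under translation by $Y$, so it is a constant multiple of $s^{e_\psi(Y)}v_\psi$. Hence $M_\psi$ defines the line bundle $\CO(-\sum_Ye_\psi(Y)\PP(Y))$, proving~\eqref{eq:decomp}.

Part (1) and the assertion about exponents follow from~\eqref{eq:decomp}, Lemma~\ref{lem:split}(1) and Theorem~\ref{thm:descent}.

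For (2), the arrangement $\CA^F$ has exponents $\{1,|\CA^F|-1\}$. By Lemma~\ref{lem:split}(2), it remains to recall why $c_2(\CD)=\sum_X(m_X-1)$. Let $n=|\CA|$. On a general plane there is an exact sequence
\[
 0\to\CD\to\CO\otimes V\to\bigoplus_{H\in\CA}\CO_H\to\mathcal T\to0,
\]
where the middle map is $\theta\mapsto(\alpha_H\circ\theta)_H$ and $\mathcal T$ is supported at the points cut out by the flats $X$. Since $m$ lines in $\CC^2$ have exponents $\{1,m-1\}$, the length of $\mathcal T$ at such a point is
\[
 \lim_{q\to1}\Big(\frac{m}{1-q}-\frac{2-q-q^{m-1}}{(1-q)^2}\Big)=\binom{m-1}2,\qquad m=m_X.
\]
Therefore $c_2(\CD)=\binom n2-\sum_X\binom{m_X-1}2$, and we conclude with $\binom n2=\sum_X\binom{m_X}2$.
\end{proof}

\begin{example}
Let $\CA=\CA(G(r,r,\ell))$ with $r\ge2$ and $\ell\ge3$, and let $G$ multiply $x_\ell$ by $r$-th roots of unity. The section by $F=\{x_\ell=0\}$ is $\CA(G(r,1,\ell-1))$. We have $e_\psi(Y)=r-1$ on its coordinate hyperplanes and $e_\psi(Y)=0$ on the others. The remaining exponent of $\CA$ is thus $(\ell-1)(r-1)$.
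\end{example}

For the mirror of a symmetry, the sufficient condition in Abe's division theorem becomes necessary.

\begin{corollary}
Let $\CA$ be invariant under a reflection of finite order whose mirror $F$ is not in $\CA$. Then $\CA$ is free if and only if $\CA^F$ is free and $\chi(\CA^F,t)$ divides $\chi(\CA,t)$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:main}. Conversely, $\chi(\CA^F,t)$ divides $\chi(\CA\cup\{F\},t)=\chi(\CA,t)-\chi(\CA^F,t)$. By~\cite[Thm.~1.1]{Abe}, an arrangement is free if it has a free restriction to one of its hyperplanes whose characteristic polynomial divides its own. So $\CA\cup\{F\}$ is free, and the addition-deletion theorem~\cite[Thm.~4.51]{OT} shows that $\CA$ is free.
\end{proof}

\subsection{Free divisors}

The descent argument also applies to nonlinear divisors. A reduced divisor $\Delta$ in a complex manifold is \emph{free} if $\Der(-\log\Delta)$ is locally free. It is \emph{holonomic} if the integral manifolds of this sheaf form a locally finite stratification~\cite{Sai}. It is \emph{strongly Euler homogeneous} if at each $y\in\Delta$, with local equation $f$, there is a field $\theta$ with $\theta(y)=0$ such that $\theta(f)/f$ is a unit. The last condition does not depend on the choice of $f$.

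\begin{proposition}\label{prop:divisor}
Let a finite group $G$ act on a complex manifold and preserve a free, holonomic, strongly Euler homogeneous divisor $\Delta$. If $F$ is a component of the fixed locus not contained in $\Delta$, then the reduced divisor $\Delta\cap F$ is free in $F$.
\end{proposition}

\begin{proof}
The sheaf $\CE=(\Der(-\log\Delta)|_F)^G$ is locally free, and it equals the tangent sheaf of $F$ away from $\Delta$. Its local sections lift to invariant logarithmic fields. These are tangent to both $F$ and $\Delta$, so $\CE$ embeds in $\Der_F(-\log(\Delta\cap F))$. It suffices to prove equality at a general point $y$ of a component $Y=\{s=0\}$ of $\Delta\cap F$.

Near $y$, the set $Y$ lies in one stratum. So each vector of $T_yY$ is the value of a logarithmic field, which we may average over $G$. Next choose a semi-invariant equation $f$ and a field $\theta$ as above. Averaging keeps $\theta(y)=0$ and keeps $\theta(f)/f$ a unit. As $f|_F$ is a unit times a power of $s$, the function $\theta(s)/s$ is a unit on $F$ near $y$. These fields generate $\Der_F(-\log Y)$ at $y$.
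\end{proof}

\section{Mirrors and universality for reflection groups}\label{sec:refl}

We now let a finite unitary reflection group $W$ act. The first result concerns an arbitrary free multi-arrangement with symmetry group $W$. Adding hyperplanes of multiplicity zero, we may assume that it contains $\CA(W)$.

\begin{theorem}\label{thm:mirrors}
Let $W$ be a symmetry group of a free multi-arrangement $(\CA,\nu)$ with $\CA\supseteq\CA(W)$. Let $\nu'$ be a $W$-invariant multiplicity that equals $\nu$ outside $\CA(W)$ and satisfies
\[
 \nu'(H)\equiv1\pmod{e_H},\qquad |\nu'(H)-\nu(H)|<e_H\qquad\text{for }H\in\CA(W).
\]
Then $(\CA,\nu')$ is free with a $W$-invariant basis. If $\nu'\ge\nu$, its exponents are the degrees of $(C\otimes U)^W$, where $C$ is the coinvariant algebra of $W$ and $U$ is the space of generators of $\FD(\CA,\nu)$.

In particular, the union of a $W$-invariant free arrangement with $\CA(W)$ is free.
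\end{theorem}

We prove this in Section~\ref{sec:mirrors}. For instance, the arrangement of Example~\ref{ex:ER} stays free on adding the mirrors of any reflection subgroup of $W(B_5)$. For $\mathfrak S_5$ the exponents become $\{1,6,7,8,9\}$.

\medskip

For the second result, let $W$ be irreducible and well-generated, let $\CA=\CA(W)$ and fix $k\in\ZZ\setminus\{0\}$. Let $G$ be any subgroup of $\{cw\mid w\in W,\ c^{kh}=1\}$ and let $F=V^G$. Every flat of $\CA$ arises in this way, and so does every eigenspace $V(w,\zeta)$ with $\zeta^{kh}=1$, regular or not.

For $y$ general in $Y\in\CA^F$, write the stabilizer $W_y$ as a product of irreducible reflection groups $W_j$, with $X_y^\perp=\bigoplus V_j$ and Coxeter numbers $h_j$. The group $G$ permutes these factors, so it preserves each space $V^{(m)}=\bigoplus_{h_j=m}V_j$. The line $(X_y^\perp)^G$ therefore lies in exactly one $V^{(m)}$. Put $\bh(Y)=m$.

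\begin{theorem}\label{thm:universal}
The field $\rho(\xi_k)$ is $k\bh$-universal on $\CA^F$. For every $\mu\colon\CA^F\to\{0,1\}$ it induces an isomorphism of degree $kh$,
\[
 \FD(\CA^F,\mu)\longrightarrow\FD(\CA^F,k\bh+\mu),\qquad\theta\longmapsto\nabla_\theta\,\rho(\xi_k).
\]
\end{theorem}

All restrictions of reflection arrangements to flats are free~\cite{HR}. This gives the following consequence.

\begin{corollary}
For every flat $X$ of $\CA(W)$ and every $k\in\ZZ$, the multi-arrangements $(\CA^X,k\bh)$ and $(\CA^X,k\bh+1)$ are free. Their exponents are $\{kh,\dots,kh\}$ and $\{kh+d\mid d\in\exp\CA^X\}$, respectively.
\end{corollary}

For real groups and $k\ge0$, multiplicities by local Coxeter numbers on flats appear in work of Douvropoulos~\cite{Dou}.

\subsection{Adding mirrors}\label{sec:mirrors}

\begin{proof}[Proof of Theorem~\ref{thm:mirrors}]
Write $\FD=\FD(\CA,\nu)$ and $\FD'=\FD(\CA,\nu')$. For a mirror $H$ put $j_H=\max\{0,\nu(H)-\nu'(H)\}$, so that $0\le j_H<e_H$. The polynomial $P=\prod\alpha_H^{j_H}$ is semi-invariant. Let
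\[
 N=(P^{-1}\FD)^W.
\]
This is a graded direct summand of a free $S^W$-module, so it is free. By Galois descent for $\CC(V)/\CC(V)^W$, it has rank $\ell$ and a basis of it is independent over $S$. Thus $SN$ is a free $S$-module with an invariant basis. We show that $SN=\FD'$.

Let $\theta$ be an invariant rational field and let $H$ be a mirror. Invariance under $W_H$ shows that the order of vanishing along $H$ of the component of $\theta$ in $H$ is divisible by $e_H$. Likewise, that of its component in $H^\perp$ is congruent to $1$. These orders are therefore at least $-j_H$ and $\nu(H)-j_H$ if and only if they are at least $0$ and $\nu'(H)$. Hence $N=(\FD')^W$.

Now let $x$ lie on at most one hyperplane of $\CA$. Its stabilizer $W_x$ is trivial, or equals $W_H$ for the mirror $H$ through $x$. In the latter case the fiber of $\FD'$ at $x$ is $H\oplus\alpha_H^{\nu'(H)}H^\perp$, on which $W_H$ acts trivially. Choose $f\in S$ with $f(x)=1$ that vanishes on the rest of the orbit $Wx$. For $\theta\in\FD'$, the invariant field
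\[
 \frac1{|W_x|}\sum_{w\in W}w(f\theta)
\]
has the same image as $\theta$ in the fiber at $x$. By Nakayama's lemma, $SN=\FD'$ at $x$. The two reflexive modules agree in codimension one, so they are equal.

If $\nu'\ge\nu$, then $P=1$ and $N=(S\otimes U)^W\cong S^W\otimes(C\otimes U)^W$. For the last assertion, give the missing mirrors multiplicity $0$ and take $\nu'=1$.
\end{proof}

\subsection{Universal vector fields on fixed spaces}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\nu=k\omega$. By Theorem~\ref{thm:ARSY}, we may take $U=\{\nabla_v\xi_k\mid v\in V\}$. Both $W$ and $G$ fix $\xi_k$, so $U\cong V$ as a module for either group. By Theorem~\ref{thm:descent}, $F$ is $\nu$-regular, and the fields
\[
 \rho(\nabla_v\xi_k)=\nabla_v\,\rho(\xi_k),
\]
with $v$ running over a basis of $F$, form a basis of $\FD(\CA^F,\nu^F)$. So $\rho(\xi_k)$ is $\nu^F$-universal.

To compute $\nu^F$, let $y$ be general in $Y$. The local multi-arrangement is a product, so $U_y=\bigoplus U_j$, where $U_j$ consists of fields on $V_j$ and $W_i$ acts trivially on $U_j$ for $i\ne j$. Applied to $W_y$, the isomorphism~\eqref{eq:fiber} gives $\bigoplus U_j\cong\bigoplus V_j$, and hence $U_j\cong V_j$. Being irreducible, $U_j$ lies in a single degree, which is $kh_j$ by Saito's criterion. The line $U_y^G$ thus lies in $\bigoplus_{h_j=m}U_j$ for one value of $m$, and its elements have values in $V^{(m)}$. The proof of Proposition~\ref{prop:local} shows that $\rho(U_y^G)\ne0$. So $\pi(V^{(m)})\ne0$, that is, $m=\bh(Y)$. Hence $\nu^F=k\bh$.

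The last assertion is a general property of universal fields~\cite[Sec.~3.2]{ARSY}, and we recall the argument. Let $s$ be an equation of $Y$, put $e=k\bh(Y)\ne0$, and let $\phi=s\circ\rho(\xi_k)$. Along $Y$, the function $\phi$ and all its partial derivatives have order at least $e$, and some partial derivative has order exactly $e$. If $\phi$ had order $e$, its transversal derivative would have order $e-1$. So $\phi$ has order $e+1$, and its transversal derivative has order $e$. For a polynomial field $\theta$, it follows that $\theta(\phi)$ has order at least $e+1$ exactly when $s$ divides $\theta(s)$. The isomorphism $\FD(\CA^F,0)\to\FD(\CA^F,k\bh)$ therefore carries $\FD(\CA^F,\mu)$ onto $\FD(\CA^F,k\bh+\mu)$.
\end{proof}

Theorem~\ref{thm:descent} also applies to the eigenvalues excluded from Theorem~\ref{thm:universal}.

\begin{corollary}
Let $W$ be irreducible and well-generated. For $w\in W$, a root of unity $\zeta$ and $k\in\ZZ$, we have
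\[
 \dim V(w,\zeta)\le\dim V(w,\zeta^{1-kh}).
\]
If equality holds, for instance if $V(w,\zeta)$ is regular, then the section of $\CA(W)$ by $V(w,\zeta)$ has a free multiplicity with all exponents equal to $kh$.
\end{corollary}

\begin{proof}
The space of generators of $\FD(\CA(W),k\omega)$ is a copy of $V$ in degree $kh$, on which $\zeta^{-1}w$ acts as $\zeta^{kh-1}w$. Apply Theorem~\ref{thm:descent} to the group generated by $\zeta^{-1}w$.
\end{proof}

\end{document}
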